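\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[centering,text={15.5cm,22cm}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\kk}{\Bbbk}
\newcommand{\s}{\mathbf{s}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\oY}{\bar Y}
\newcommand{\oD}{\bar D}
\newcommand{\oF}{\bar F}
\newcommand{\tY}{\tilde Y}
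\newcommand{\MC}{\mathsf{C}}
\newcommand{\prin}{\mathrm{prin}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Open tori in cluster varieties of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all open tori in the generic fibre of an $\cX$ cluster variety
whose exchange matrix has rank two. The matrix may have any size and need only
be skew-symmetrizable. Any two such tori are related by mutations together with
one further move, which involves three indices, and we say exactly when this
move is needed. For quivers it is needed if and only if the mutation class
contains a quiver with an oriented triangle of multiplicities $(2,m,m)$,
$m\ge 2$. In all other cases, and in particular when there is a green-to-red
sequence, every open torus in $\cX$ is a seed torus and $\cX$ determines the
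mutation class up to sign.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The cluster varieties of Fock and Goncharov \cite{FG09} are unions of algebraic
tori, one for each seed. Gross, Hacking and Keel \cite{GHK15} showed that a seed
presents the variety as a blowup of a toric variety, and that mutations are
elementary transformations between such presentations. One would like to know
whether this description can be reversed. Does every open torus in a cluster
variety come from a seed? If so, the cluster structure is intrinsic to the
variety.

The answer can be negative: Zhou \cite{Z20} found a second atlas of tori for the
Markov quiver. For cluster categories, the parallel statement is expected to
hold whenever there is a green-to-red sequence. This is the reachability
conjecture; see \cite{D26} for a recent discussion.

Here we answer the question when the exchange matrix $\epsilon$ has rank two as
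a matrix, which is the setting of \cite[\S\S 5--7]{GHK15}. The variety $\cX$ is
then a family of log Calabi-Yau surfaces. This falls short of the general
question. For matrices of higher rank we prove nothing, and Remark
\ref{higherrank} says which step is missing.

The closest earlier result is that any two toric models of a smooth log
Calabi-Yau surface over an algebraically closed field are related by elementary
transformations. This is due to Hacking, Keating and Lutz
\cite[Prop.\ 3.27]{HK22}, \cite{L21}, following Blanc \cite{B13}. McDuff and
Siegel \cite{MS26} identify the resulting graph with a cluster exchange graph.
In cluster terms these results concern skew-symmetric seeds given by primitive
vectors in the plane. For an arbitrary seed of rank two, the generic fibre of
$\cX$ is completed to a singular surface over a non-closed field, and a cluster
variable corresponds to a Galois orbit of curves. A factorization over the
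algebraic closure need not respect these orbits, and the theorem as stated
becomes false. We find its correct form, and our proof does not use it.

In \S\ref{reviewsection} we set up the surfaces, and in \S\ref{curvesection} we
show that their open tori are the complements of certain collections of
disjoint exceptional curves. When the class group is finite, these curves are
found by a descent like the one for real roots.

The main step is in \S\ref{conesection}. To join two exceptional curves by a
chain in which consecutive curves are disjoint, we join their divisor classes by
a segment and lift each point of the segment to an effective divisor of least
degree on a compactification. These lifts turn out to be supported on disjoint
exceptional curves. The idea of extracting a factorization from a path in the
boundary of an effective cone comes from the treatment of the Sarkisov program
by Hacon and McKernan \cite{HM13}.

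This argument breaks down only when the segment is forced through the origin,
which requires a class group of rank one. In \S\ref{markovsection} we analyze
that case. It is governed by the Markov constant of a $3\times 3$ matrix, which
appears as a self-intersection number. We construct the missing move, which we
call a flip, from a half turn of the tropical plane.

Theorem \ref{surfacetheorem} then says that mutations and flips connect all open
tori, over any field of characteristic zero and with no positivity assumption on
the boundary. In \S\ref{clustersection} we show that flips cannot be replaced by
mutations (Theorem \ref{clustertheorem}), and deduce the statements about
quivers and about $\cX$ itself (Corollaries \ref{quivercor} and \ref{Xcor}).

\medskip

All fields have characteristic zero. A curve over a field $F$ is irreducible
over $F$, but may be reducible over the algebraic closure $\oF$.

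\section{Review of the generic fibre of $\cX$}
\label{reviewsection}

\begin{definition}
A \emph{Looijenga pair} over $F$ is a pair $(Y,D)$ as follows. The surface $Y$
is projective and geometrically rational, with at worst Du Val singularities.
The divisor $D=D_1+\dots+D_\ell\in|-K_Y|$ is a cycle of $\ell\ge3$ copies of
$\PP^1_F$ in the smooth locus of $Y$. We call $U=Y\setminus D$ the
\emph{interior}, and $Y$ a \emph{model} of $U$. We say $U$ is \emph{generic} if
it contains no complete curve. A \emph{chart} of $U$ is an open subset isomorphic
to $\mathbb{G}_{m,F}^2$.
\end{definition}

Let $\Omega$ be the two-form with divisor $-D$. Up to a scalar it depends only on
$U$. It has at worst a simple pole along any divisor over $Y$, and the divisors
along which it has a pole are the $D_j$ and those extracted by repeatedly
blowing up nodes of the boundary. Any two models are dominated by a third through
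such blowups, and we pass to finer models without comment. We write $\tY$ for the
minimal resolution of $Y_{\oF}$.

Let $B\subseteq\Pic(Y)_\RR$ be the span of the $D_j$. The quotient
$\Pic(Y)_\RR/B=\Cl(U)_\RR$ does not depend on the model. We write $\rho$ for its
dimension, and $[G]$ for the image in it of a class $G$.

\begin{construction}
\label{toricmodel}
Let $(\oY,\oD)$ be a smooth projective toric surface with split torus $T$. Write
$\oD_w$ for the boundary divisor with primitive ray generator $w$. Choose ray
generators $u_1,\dots,u_n$, possibly with repetitions, distinct closed points
$q_i\in\oD_{u_i}$ which are not nodes of $\oD$, and integers $\nu_i\ge1$. Let
$\pi:Y\to\oY$ be the blowup of the subschemes $\nu_iq_i\subset\oD_{u_i}$, and let
$D$ be the strict transform of $\oD$. We call this a \emph{toric model} of
$U=Y\setminus D$.

Let $E_i$ be the curve over $q_i$, and put
\[
\cE_i=\nu_iE_i,\qquad a_i=\nu_i\deg q_i .
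\]
Near $E_i$ the surface $U$ has an equation $xx'=f^{\nu_i}$, so each geometric
component of $E_i$ passes through one $A_{\nu_i-1}$ point. The divisor $\cE_i$ is
Cartier, and
\begin{equation}
\label{basicformulas}
\cE_i^2=-a_i,\qquad
\pi^*\oD_w=D_w+\sum_{u_i=w}\cE_i,\qquad
\operatorname{div}_U(z^m)=\sum_i\langle m,u_i\rangle\,\cE_i .
\end{equation}
The torus $T=U\setminus\bigcup E_i$ is a chart. If $r$ is the dimension of the
span of the $u_i$, the last formula gives
\begin{equation}
\label{ranks}
\rank\big(\mathcal O(U)^\times/F^\times\big)=2-r,\qquad \rho=n-r .
\end{equation}
So $r$ and $n$ depend only on $U$.

For $J\subseteq\{1,\dots,n\}$, omitting the centers with index outside $J$ gives
a toric model of $U_J:=U\setminus\bigcup_{i\notin J}E_i$. If $U$ is generic, so
is $U_J$.
\end{construction}

We use the notation of \cite[\S2]{GHK15} for cluster varieties. Thus $N$ is a
lattice with a skew form $\{\cdot,\cdot\}$, a seed $\s$ is a basis
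$e_1,\dots,e_n$ of $N$, and
\[
\epsilon_{ij}=\{e_i,e_j\}d_j,\qquad v_i=\{e_i,\cdot\}.
\]
The scheme $\cX$ over the field $\kk$ is obtained by gluing the tori
$\cX_\s=\operatorname{Spec}\kk[N]$ along the largest open sets on which the
mutation maps are isomorphisms. If $K\subset N$ is the kernel of the form, there
is a map $\lambda:\cX\to T_{K^*}=\operatorname{Spec}\kk[K]$. As in
\cite[\S5]{GHK15}, we assume that there are no frozen variables, that $\epsilon$
has no zero row, and that $\rank\epsilon=2$.

\begin{construction}
\label{genericfibre}
Let $\eta$ be the generic point of $T_{K^*}$ and $F$ its residue field. The fibre
$\cX_{\s,\eta}$ is a split torus over $F$ with cocharacter lattice $K^\perp$.
Write $-d_iv_i=\nu_iu_i$ with $u_i\in K^\perp$ primitive, and let
$q_i\in\oD_{u_i}$ be defined by $1+z^{e_i}=0$. Since the $e_i$ form a basis of $N$
and none lies in $K$, these are distinct closed points. Construction
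\ref{toricmodel} gives a surface $U$ over $F$. It is the generic fibre of the
blowup $U_{\s,\cX}$ of \cite[\S3.2]{GHK15}.

By \cite[Lemmas 3.6 and 3.8]{GHK15}, the mutation maps identify the surfaces
attached to different seeds, preserving the curves $E_i$ for indices $i$ which
are not mutated. So every seed gives a chart of $U$, which we call a \emph{seed
chart}, and there is a birational local isomorphism $\cX_\eta\to U$.

The degree of $q_i$ is the divisibility of $e_i$ in $N/K$. Since
$\epsilon_{ji}=\nu_i\langle e_j,u_i\rangle$, we find
\begin{equation}
\label{weights}
|\epsilon_{ij}\epsilon_{ji}|=a_ia_j(u_i\wedge u_j)^2 .
\end{equation}
For a suitable orientation of $K^\perp$, the sign of $\epsilon_{ij}$ is that of
$u_i\wedge u_j$.
\end{construction}

\begin{lemma}
The surface $U$ of Construction \ref{genericfibre} is generic.
\end{lemma}

\begin{proof}
A complete curve $C\subset U$ is not one of the $E_i$, so it is the closure of
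the zero locus of a Laurent polynomial $f$ over $F$. The curve $\pi(C)$ meets
$\oD$ only in the points $q_i$. Hence the part of $f$ on the edge of its Newton
polygon with inward normal $w$ is a monomial times
$\prod_{u_i=w}(1+z^{e_i})^{m_i}$, with some $m_i>0$. (A segment counts as two
edges.) The ratio of the terms of $f$ at the two ends of this edge is
$z^{\pm\sum m_ie_i}$. The product of these ratios around the polygon is $1$. This
gives a non-trivial linear relation among the $e_i$, a contradiction.
\end{proof}

Until \S\ref{clustersection}, $F$ is any field and $U$ is any generic surface
over $F$ with a toric model.

\section{Exceptional curves and charts}
\label{curvesection}

\begin{definition}
A curve in $U$ is \emph{exceptional} if its closure in some model has negative
self-intersection.
\end{definition}

We use the same letter for a curve and its closure.

\begin{lemma}
\label{disjointlemma}
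Let $C_1,\dots,C_s$ be curves on a model $Y$, not contained in $D$, whose
intersection matrix is negative definite.
\begin{enumerate}
\item The strict transform in $\tY$ of each geometric component of $C_i$ is a
$(-1)$-curve with intersection number one with $D$. In particular $C_i$ avoids
the nodes of $D$ and meets just one component of $D$.
\item The $C_i$ are pairwise disjoint.
\item The minimal resolution of $(U\setminus\bigcup C_i)_{\oF}$ is the interior of
a smooth Looijenga pair.
\end{enumerate}
\end{lemma}

\begin{proof}
Some positive combination of the $C_i$ has negative degree on each $C_i$, and
hence on each geometric component. So the geometric components also have negative
definite intersection matrix. Their strict transforms, together with the
$(-2)$-curves of the resolution, form a negative definite configuration on $\tY$.

Each strict transform $C$ meets $D$, as $U$ is generic. Thus $C^2<0$ and
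$K_{\tY}\cdot C=-D\cdot C<0$, so $C$ is a $(-1)$-curve and $D\cdot C=1$. Conjugate
curves meet the same $D_j$, since $D_j$ is defined over $F$. This proves (1).

The sum of a chain of curves with self-intersections $-1,-2,\dots,-2,-1$ has
non-negative square. So a connected component of the configuration contains at
most one $(-1)$-curve, which proves (2).

For (3), contract such a curve $C$. By negative definiteness, $C$ meets at most
one $(-2)$-curve of the configuration, and meets it once. That curve becomes a
$(-1)$-curve meeting the boundary once. Continuing, we contract the whole
connected component to a smooth point of the boundary.
\end{proof}

By (1), an exceptional curve is unaffected by blowups of nodes once it is
negative. We say two exceptional curves are \emph{disjoint} if they are disjoint
in a model on which both are negative.

\begin{lemma}
\label{chartlemma}
Every chart of $U$ is the torus of a toric model. The charts are exactly the
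complements of collections of $n$ pairwise disjoint exceptional curves.
\end{lemma}

\begin{proof}
Let $T'$ be a chart. On $T'$ the form $\Omega$ is a monomial times the invariant
form, and the monomial is constant because $\Omega$ has only simple poles. So
$\Omega$ has poles along the four boundary divisors of
$\PP^1\times\PP^1\supset T'$, and we can choose a model $Y$ on which these appear.
Every curve of $\PP^1\times\PP^1$ then appears on $Y$, so
$Y\to\PP^1\times\PP^1$ is a morphism.

Factor $\tY\to\PP^1\times\PP^1$ into blowups of points. Since $\Omega$ has no
zeros on $\tY$, each center lies on the polar divisor of $\Omega$. Performing the
blowups of nodes first, we reach a smooth toric surface $\oY$. The remaining
blowups produce, over each of finitely many smooth points $q$ of $\oD$, a chain of
$\nu-1$ curves of square $-2$ disjoint from $D$, followed by a $(-1)$-curve. As $U$
is generic, these $(-2)$-curves are exactly the curves contracted by
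$\tY\to Y_{\oF}$. So $Y\to\oY$ is the blowup of the subschemes $\nu q\subset\oD$,
and is a toric model. By \eqref{ranks} it has $n$ centers.

Conversely, let $U'$ be the complement of $n$ disjoint exceptional curves. By
\eqref{ranks}, the units on $U'$ modulo constants have rank at least
$(2-r)+n-\rho=2$. By Lemma \ref{disjointlemma}(3) and \cite[Prop.\ 1.3]{GHK11}, the
minimal resolution of $U'_{\oF}$ has a toric model. Applying \eqref{ranks} to this
model shows that it has no centers. So $U'_{\oF}$ is a torus. Its characters are
determined up to scalars by their orders along the $D_j$, so by Hilbert's
Theorem 90 they can be defined over $F$. Thus $U'$ is a chart.
\end{proof}

We refer to the $n$ curves in the complement of a chart as the \emph{curves of the
chart}.

\begin{construction}
\label{mutation}
Take a toric model and an index $k$. We may assume that $-u_k$ also generates a
ray. A primitive character $z^m$ with $\langle m,u_k\rangle=0$ defines a fibration
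$\varphi:Y\to\PP^1$. Let $E_k'$ be the strict transform of the fibre of
$\oY\to\PP^1$ through $q_k$. This fibre contains no other center, since otherwise
$E_k'$ would be a complete curve in $U$. So $E_k+E_k'$ is a fibre of $\varphi$, and
$E_k'$ is exceptional and disjoint from $E_i$ for $i\ne k$. By Lemma
\ref{chartlemma}, replacing $E_k$ by $E_k'$ gives a new chart, the
\emph{mutation} at $k$.

The curves $E_k$ and $E'_k$ pass through the same singular points, so $\nu_k$ and
$a_k$ are unchanged. If $f$ is the class of a fibre over a rational point, then
\begin{equation}
\label{exchange}
\cE_k+\cE_k'=a_kf\quad\text{in }\Pic(Y).
\end{equation}
In the situation of Construction \ref{genericfibre} this is cluster mutation, by
\cite[Lemmas 3.2 and 3.8]{GHK15}.
\end{construction}

\begin{lemma}
\label{basecase}
Suppose $r\le1$ or $n=2$. Then every exceptional curve $E$ is a curve of a chart
obtained from $T$ by mutations.
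\end{lemma}

\begin{proof}
If $r\le 1$, choose a primitive character $\varphi$ which is a unit on $U$. Each
geometric component of $E\cap U$ is the image of an affine line, so $\varphi$ is
constant on it. Since $E^2<0$, the curve $E$ is a component of a reducible fibre
over a point of $\Gm$. So it is some $E_k$ or $E_k'$.

Now let $n=r=2$ and $\delta=|u_1\wedge u_2|$, and suppose $E\ne E_1,E_2$. Write
\[
E=\pi^*\bar E-m_1\cE_1-m_2\cE_2,\qquad \bar E=\pi(E),
\]
so that $a_im_i=E\cdot\cE_i$ is a non-negative integer. The curve $E$ meets only
one boundary divisor $D_{u_0}$, say with intersection number $h$. By
\eqref{basicformulas}, the Newton polygon of $\bar E$ is a possibly degenerate
triangle whose sides are, up to a rotation, $a_1m_1u_1$, $a_2m_2u_2$ and $hu_0$.
Twice its area is $\bar E^2=a_1a_2\delta m_1m_2$. Therefore
\[
0<-2E^2=a_1m_1(2m_1-a_2\delta m_2)+a_2m_2(2m_2-a_1\delta m_1).
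\]
So we may assume $2m_1>a_2\delta m_2$. Mutate at $1$. The width of the triangle
gives $E\cdot f=a_2\delta m_2$, and \eqref{exchange} gives
\[
E\cdot\cE_1'=a_1(a_2\delta m_2-m_1)<E\cdot\cE_1 .
\]
Thus the integer $E\cdot(\cE_1+\cE_2)$ decreases. It is non-negative as long as
$E$ is not a curve of the chart, so we reach $E$ after finitely many steps.
\end{proof}

\section{Effective divisors of least degree}
\label{conesection}

Fix a model $Y$. Call a pseudo-effective class $G\in\Pic(Y)_\RR$ \emph{minimal} if
$G-tD_j$ is not pseudo-effective for any $j$ and any $t>0$.

\begin{lemma}
\label{minimallemma}
Let $G=P+R$ be the Zariski decomposition of a minimal class, with $P$ nef. Then
$R$ is supported on pairwise disjoint exceptional curves, $P^2=0$, and
$P\cdot D_j=0$ for all $j$.
\end{lemma}

\begin{proof}
By minimality no $D_j$ occurs in $R$, so Lemma \ref{disjointlemma} applies to the
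support of $R$. Also $P$ is not big, so $P^2=0$. Suppose $P\cdot D>0$, that is,
$K_Y\cdot P<0$.

On a smooth rational surface over $\oF$, a real nef class $P$ with $P^2=0$ and
$K\cdot P<0$ is a multiple of the fibre class of a $\PP^1$-fibration. Indeed, the
cone theorem writes $P$ as a pseudo-effective class plus a positive multiple of a
$K$-negative extremal curve $C$, and then $P\cdot C=0$. If $C$ is a $(-1)$-curve,
contract it and use induction. Otherwise $C^2\ge0$, so by the Hodge index theorem
$P$ is proportional to $C$, and $C$ is a fibre of a ruling.

So on $\tY$ the class $P$ is a positive multiple of a fibre class $f$, and
$f\cdot D=2$. As $D$ has at least three components, some $D_j$ lies in a fibre, and
$f-D_j$ is effective. Pushing forward to $Y$ and averaging over the Galois group,
we see that $P-tD_j$ is effective for some $t>0$. This contradicts minimality.
\end{proof}

Let $\Gamma$ be the graph whose vertices are the exceptional curves of $U$, two
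being adjacent if they are disjoint.

\begin{proposition}
\label{connectprop}
Let $E,E'$ be exceptional curves. Suppose that $[E']\ne0$ and that $[E]$ is not a
negative multiple of $[E']$. Then $E$ and $E'$ lie in the same connected component
of $\Gamma$.
\end{proposition}

\begin{proof}
Choose a model on which both curves are negative. We may assume that they are
distinct and that they meet. Starting from an ample class $A$, choose $c,c'>0$ so
that $H_0=A+cE$ is orthogonal to $E$ and $H_1=A+c'E'$ is orthogonal to $E'$. These
classes are nef and big. A pseudo-effective class orthogonal to $H_0$ is a
multiple of $E$, and similarly for $H_1$ and $E'$. Put $H_t=(1-t)H_0+tH_1$ for
$0\le t\le1$. Then $H_t\cdot D_j>0$ for all $j$.

We define closed convex sets $\mathcal K_t$ of pseudo-effective classes in two
cases.
\begin{itemize}
\item[(a)] If $[E]\ne0$, let $G_t=(1-t)E+tE'$, and let $\mathcal K_t$ consist of
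the $G$ with $[G]=[G_t]$.
\item[(b)] If $[E]=0$, let $G_t=E'$, and let $\mathcal K_t$ consist of the $G$ with
$[G]=[G_t]$ and $G\cdot E\ge E^2$.
\end{itemize}
In both cases $G_t\in\mathcal K_t$ and $[G_t]\ne0$. Let $M_t\subseteq\mathcal K_t$
be the set on which $G\mapsto H_t\cdot G$ is least, and let
$M=\{(t,G)\mid G\in M_t\}$.

\emph{Step 1: $M$ is connected.} The set of $(t,G)$ with $G\in\mathcal K_t$ and
$H_t\cdot G\le H_t\cdot G_t$ is compact. Otherwise, rescaling and passing to a
limit, we would get a pseudo-effective $G\ne0$ with $[G]=0$ and $H_t\cdot G=0$ for
some $t$, and with $G\cdot E\ge0$ in case (b). Such a $G$ is a positive multiple of
$E$ or $E'$, and both are excluded. So each $M_t$ is non-empty and convex, and $M$
is bounded.

If $t_i\to t$, every class in $\mathcal K_t$ is a limit of classes in
$\mathcal K_{t_i}$. In case (a) take convex combinations with $E$ or $E'$, and in
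case (b) the sets do not depend on $t$. It follows that $M$ is closed. A compact
space mapping onto an interval with connected fibres is connected.

\emph{Step 2: every $G\in M_t$ is minimal.} Suppose $G'=G-\theta D_j$ is
pseudo-effective with $\theta>0$. Then $[G']=[G]$ and $H_t\cdot G'<H_t\cdot G$. This
is a contradiction unless we are in case (b) and $G'\cdot E<E^2$. In that event $E$
occurs in the negative part of $G'$ with coefficient at least $b=G'\cdot E/E^2>1$.
Then $G'-(b-1)E$ lies in $\mathcal K_t$ and has smaller degree than $G$, again a
contradiction.

\emph{Step 3: every $G\in M_t$ is a non-zero effective combination of pairwise
disjoint exceptional curves.} We have $M_1=\{E'\}$, and $M_0=\{E\}$ in case (a). For
the remaining values of $t$, write $G=P+R$ as in Lemma \ref{minimallemma}. Since $P$
is orthogonal to $B$, we have $P\cdot G_t=P\cdot G=0$. In case (a) this gives
$P\cdot E=P\cdot E'=0$. The same holds in case (b), as $[E]=0$.

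Because $E$ meets $E'$, Lemma \ref{disjointlemma} shows that some positive
combination $G'$ of $E$ and $E'$ has $G'^2\ge0$. By the Hodge index theorem, $P$ is
a multiple of $G'$. But $G'\cdot D>0$ and $P\cdot D=0$. So $P=0$. Finally $G\neq0$
since $[G]\ne0$.

\emph{Step 4.} By Step 3, the support of $G\in M_t$ is a non-empty complete
subgraph of $\Gamma$, so it determines a component of $\Gamma$. A curve $C$ lies in
this support if and only if $G\cdot C<0$, which is an open condition. The component
is therefore locally constant on $M$, and so constant by Step 1.

At $t=1$ the support is $E'$. At $t=0$, some $G\in M_0$ has $G\cdot E<0$. This is
clear in case (a). In case (b), add a multiple of $E$ to any member of $M_0$ until
$G\cdot E=E^2$. So the component contains both $E$ and $E'$.
\end{proof}

\section{Markov triples and the half turn}
\label{markovsection}

We first construct a symmetry of $\Gamma$ which reverses the signs of divisor
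classes. The underlying map of the tropical plane was considered by Mandel
\cite{M19}. The construction is modelled on the Donaldson-Thomas transformation of
\cite{GS18}, but we need no results about that transformation.

\begin{proposition}
\label{halfturn}
Suppose that $r=2$ and that $B$ contains a class of positive square. Then there is
an automorphism $E\mapsto E^\flat$ of $\Gamma$ such that $[E^\flat]$ is a negative
multiple of $[E]$ for every $E$.
\end{proposition}

\begin{proof}
Recall the tropicalization of $U$ from \cite[\S1.2]{GHK11}. Extend the indices of
the $D_j$ periodically to $\ZZ$, and choose $w_j\in\ZZ^2$ with
\[
w_0\wedge w_1=1,\qquad w_{j-1}+w_{j+1}=-D_j^2\,w_j .
\]
Gluing the cones $\langle w_j,w_{j+1}\rangle$ in order and removing the origin
gives a surface $\tilde S$ with a developing map to $\RR^2\setminus0$. Let $S$ be
its quotient by $j\mapsto j+\ell$. Blowing up a node subdivides a cone, so $S$ does
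not depend on the model.

Since $r=2$, the $D_j$ are linearly independent. So the direct limit $B_\infty$ of
the spaces $B$ under pullback is the space of piecewise linear functions $\phi$ on
$S$ with rational breaks, via $\phi\mapsto\sum\phi(w_j)D_j$. The number
$\phi\cdot D_j$ is the bend of $\phi$ along $w_j$. Hence integral linear
automorphisms of $S$ act on $B_\infty$ by isometries.

We claim that the $w_j$ turn through an unbounded angle as $j\to\infty$. If not,
after reindexing we have $y_j:=w_0\wedge w_j>0$ for all $j\ge1$. For every finitely
supported sequence $(x_j)_{j\ge1}$ we then get
\[
\sum_{j\ge1}\big(D_j^2x_j^2+2x_jx_{j+1}\big)
=-\sum_{j\ge1}y_jy_{j+1}\Big(\frac{x_j}{y_j}-\frac{x_{j+1}}{y_{j+1}}\Big)^2\le0 .
\]
But if $(x_j)$ consists of many periods of the coefficients of a boundary divisor
of positive square, the left side is positive. This proves the claim, and the same
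holds as $j\to-\infty$. So $-1$ lifts to a counterclockwise half turn of
$\tilde S$. It commutes with the deck transformation, and descends to an integral
linear automorphism $\tau$ of $S$.

By the Hodge index theorem $\Pic(Y)_\RR=B\oplus B^\perp$, and $B^\perp$ does not
depend on the model. Define an isometry $\Phi$ of
$\varinjlim\Pic(Y)_\RR=B_\infty\oplus B^\perp$ by $\phi\mapsto\phi\circ\tau^{-1}$ on
$B_\infty$ and by $-1$ on $B^\perp$.

We show that $\Phi(E)$ is effective for every exceptional $E$. Suppose $E$ has $h$
geometric components and meets $D_w$, so that $(E/h)\cdot\phi=\phi(w)$. Lift $w$ to
$\tilde S$. Consider the function on $\tilde S$ which equals $w\wedge(\cdot)$ on the
half plane running from $w$ to its half turn, and vanishes elsewhere. The sum of its
translates descends to a non-negative integral function $G\in B_\infty$, and
\[
G\cdot\phi=\phi(w)+\phi(\tau w)\qquad(\phi\in B_\infty).
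\]
In particular $G$ is nef, and $G\cdot D=2$ on a model containing $D_w$ and
$D_{\tau w}$. The classes $\Phi(E/h)$ and $G-E/h$ have the same pairing with
$B_\infty$ and the same component in $B^\perp$, so they are equal. Comparing squares
gives $G^2=2G(w)$.

Let $C\subset\tY$ be the strict transform of a geometric component of $E$, and put
$L=G-C$. Then $L^2=G^2-2G(w)-1=-1$ and $K_{\tY}\cdot L=-1$, so $\chi(L)=1$. Also
$H^2(L)=0$, because $G$ is nef and $G\cdot(K_{\tY}-L)=-2-G(w)<0$. So $L$ is
effective. Pushing forward and averaging shows that $G-E/h$ is effective.

The map $\Phi$ also preserves the effective boundary divisors. One of these has
positive square, so $\Phi$ preserves the closed positive cone. By Zariski
decomposition, $\Phi$ takes pseudo-effective classes to pseudo-effective classes.
Reversing the orientation of $S$ gives the same for $\Phi^{-1}$.

Therefore $\Phi(E)$ spans an extremal ray of negative square in the
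pseudo-effective cone of any sufficiently fine model. So it is a positive multiple
of a curve $E^\flat$. This curve is not in the boundary, since
$\Phi(E)\cdot D_j\ge0$ for all $j$. As $\Phi$ is an invertible isometry,
$E\mapsto E^\flat$ is an automorphism of $\Gamma$. Finally $\Phi$ acts by $-1$ on
$\Cl(U)_\RR$.
\end{proof}

\begin{definition}
\label{markovdef}
Let $J=\{1,2,3\}$ be three of the indices of a toric model. We say $J$ is
\emph{cyclic} if $u_1,u_2,u_3$ positively span the plane. For $\{i,j,k\}=J$ put
\[
p_k=a_ia_j(u_i\wedge u_j)^2,\qquad \MC=p_1+p_2+p_3-\sqrt{p_1p_2p_3}.
\]
We call $J$ a \emph{Markov triple} if it is cyclic, it remains cyclic after every
sequence of mutations at indices in $J$, and $\MC>0$.
\end{definition}

For a seed, \eqref{weights} shows that this is a condition on a $3\times3$
submatrix of $\epsilon$. The submatrix must be cluster-cyclic, and its Markov
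constant $\MC$ must be positive.

\begin{lemma}
\label{threelemma}
Suppose $n=3$ and $r=2$, so that $\Cl(U)_\RR$ is a line. Let $\mathcal R$ be the set
of curves of the charts obtained from $T$ by mutations.
\begin{enumerate}
\item If some of these charts is not cyclic, then $\mathcal R$ contains curves with
classes of both signs.
\item If all of them are cyclic, we can orient the line so that every curve in
$\mathcal R$ has positive class. In this case the following are equivalent:
$\MC>0$; the space $B$ contains a class of positive square; some exceptional curve
has negative class.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{basicformulas}, the numbers $[\cE_i]$ are the coefficients of the linear
relation among the $u_i$. So a chart is cyclic exactly when its three classes are
non-zero of the same sign. Adjacent charts share two curves, which gives the first
assertion of (2).

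For (1) it remains to treat a chart with $[E_3]=0$. Then $u_1=\pm u_2$ and
$[E_1]\ne0$. In the fibration used to mutate at $1$, one of the fibres over $0$ and
$\infty$ does not contain $E_3$, and so is supported in $D$. By \eqref{exchange},
$[E_1']=-[E_1]$.

For the equivalences, put $\delta_k=|u_i\wedge u_j|$, so that $\sum\delta_ku_k=0$.
Let $\bar G$ be the nef class on $\oY$ which has degree $\delta_k$ on $\oD_{u_k}$ and
degree zero on the other boundary divisors. Its polygon is a triangle, and
$\bar G^2=\delta_1\delta_2\delta_3$. The class
\[
\kappa=\pi^*\bar G-\sum_k\frac{\delta_k}{a_k}\,\cE_k
\]
spans $B^\perp$, and
\[
a_1a_2a_3\,\kappa^2
=a_1a_2a_3\Big(\delta_1\delta_2\delta_3-\sum_k\frac{\delta_k^2}{a_k}\Big)=-\MC .
\]
By the Hodge index theorem, $\MC>0$ if and only if $B$ contains a class of positive
square. In that case $E_1^\flat$ has negative class.

Suppose instead that $B$ is negative semi-definite and that an exceptional curve $E$
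has negative class. Then some positive combination $G$ of $E$ and $E_1$ lies in $B$.
It satisfies $G\cdot D_j\ge0$ for all $j$, and $G\cdot D>0$. Write $G=G_+-G_-$ with
$G_\pm$ effective boundary divisors having no common component. Here $G_+\ne0$ since
$G$ is effective. From
\[
0\le G\cdot G_+=G_+^2-G_+\cdot G_-\le0
\]
we get $G\cdot G_+=G_+^2=0$. So $G_+$ is orthogonal to every $D_j$, and since $D$ is
connected, $G_+$ has support $D$. Then $G\cdot G_+>0$, a contradiction.
\end{proof}

\begin{construction}
\label{flip}
Let $J$ be a Markov triple of a toric model of $U$. By Lemma \ref{threelemma},
Proposition \ref{halfturn} applies to $U_J$. The curves $E_j^\flat\subset U_J$,
$j\in J$, are exceptional and pairwise disjoint. By Lemma \ref{chartlemma} their
complement is a chart of $U_J$, and hence a chart of $U$. We call it the \emph{flip}
of $T$ at $J$. The curves $E_i$, $i\notin J$, are curves of both charts.
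\end{construction}

\section{The classification of charts}
\label{classificationsection}

\begin{theorem}
\label{surfacetheorem}
Let $U$ be a generic surface over a field $F$, with a toric model whose torus is
$T$.
\begin{enumerate}
\item Any pairwise disjoint exceptional curves of $U$ are among the curves of a chart
obtained from $T$ by mutations and flips.
\item Every chart of $U$ is obtained from $T$ by mutations and flips.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{chartlemma}, (2) follows from (1). We prove (1) by induction on $n$.
Call a chart \emph{reachable} if it is obtained from $T$ by mutations and flips, and
call its curves reachable.

Let $C$ be a curve of a reachable chart $T'$, and let $C_1,\dots,C_s$ be exceptional
curves disjoint from each other and from $C$. The surface $U\setminus C$ is generic,
and $T'$ gives it a toric model with $n-1$ centers. Contracting $C$ does not affect
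the $C_i$, so they are exceptional in $U\setminus C$. Mutations and flips of charts of
$U\setminus C$ are mutations and flips of charts of $U$. By induction,
$C,C_1,\dots,C_s$ are among the curves of a reachable chart.

This has two consequences. First, it suffices to show that every exceptional curve
$E$ is reachable. Second, the reachable curves form a union of connected components
of $\Gamma$.

If $r\le1$ or $n=2$, apply Lemma \ref{basecase}. So assume $r=2$ and
$\rho=n-2\ge1$. By Proposition \ref{connectprop}, $E$ is reachable as soon as there is
a reachable $E'$ such that $[E']\ne0$ and $[E]$ is not a negative multiple of $[E']$.
The classes $[E_i]$ span $\Cl(U)_\RR$, so if $\rho\ge2$ one of the $E_i$ will serve.

There remains the case $n=3$. By Lemma \ref{threelemma}, a suitable $E'$ exists
unless all charts obtained from $T$ by mutations are cyclic and $E$ has negative
class. In that case the three indices form a Markov triple in each of these charts.
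Write $E=C^\flat$. Then $C$ has positive class, so it is joined to $E_1$ in $\Gamma$
by Proposition \ref{connectprop}. Apply the second paragraph of the proof along this
path. The surfaces which occur there have only two centers, so no flips are used.
Hence $C$ is a curve of a chart obtained from $T$ by mutations, and $E$ is a curve of
the flip of that chart.
\end{proof}

\section{Open tori in the $\cX$ cluster variety}
\label{clustersection}

We return to the surface $U$ of Construction \ref{genericfibre}. To show that a flip
leaves the set of seed charts, we use three results of Cao and Li \cite{CL20}, valid
for every skew-symmetrizable cluster algebra. Call two cluster variables compatible if
some cluster contains both.
\begin{itemize}
\item If the variable $A_i$ of a seed does not occur in the denominator of the Laurent
expansion of a cluster variable $x$ in that seed, then $x$ and $A_i$ are compatible.
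\item Pairwise compatible cluster variables lie in a common cluster.
\item The seeds containing a given set of cluster variables are connected by mutations
which fix these variables.
\end{itemize}

\begin{theorem}
\label{clustertheorem}
Suppose $\rank\epsilon=2$. The following are equivalent.
\begin{enumerate}
\item No seed in the mutation class has a Markov triple.
\item Every chart of $U$ is a seed chart.
\item Every exceptional curve of $U$ is a curve of a seed chart.
\end{enumerate}
\end{theorem}

\begin{proof}
If (1) holds, no flip can be performed on a seed chart, so Theorem
\ref{surfacetheorem} gives (2) and (3).

Suppose that a seed $\s$ has a Markov triple $J$, and let $E$ be one of the three new
curves of the flip. It is enough to show that $E$ is not a curve of any seed chart.

Take principal coefficients at $\s$, and let $\tilde p:\cA_{\prin}\to\cX$ be the
torsor of \cite[Construction 2.11]{GHK15}. By \cite[Theorem 3.9]{GHK15}, the $k$-th
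cluster variable of a seed vanishes precisely on the $k$-th exceptional divisor of the
blowup attached to that seed. This is the preimage of the corresponding divisor in
$\cX$. So each cluster variable determines a curve of $U$, and these are the curves of
the seed charts.

Suppose that $E$ is determined by the cluster variable $x$. In the seed $\s$, the
function $x$ is a monomial times $\tilde p^*f$, where $f\in\kk[N]$ is its
$F$-polynomial, and the zero locus of $f$ in $\cX_{\s,\eta}$ is $E\cap\cX_{\s,\eta}$.
For $e\in N$, the exponent of $A_i$ in $\tilde p^*z^e$ is $\nu_i\langle e,u_i\rangle$.

Let $i\notin J$. If $A_i$ occurs in the denominator of $x$, then the lowest coefficient
of $x$ as a Laurent polynomial in $A_i$ is divisible by $1+\tilde p^*z^{e_i}$, because
$x$ remains a Laurent polynomial after mutation at $i$. So the initial form of $f$
along $\oD_{u_i}$ vanishes at $q_i$, and $E$ meets $E_i$ in $Y$. This is impossible,
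since $E$ and $E_i$ are curves of one chart.

By the results quoted above, $x$ belongs to a seed obtained from $\s$ by mutations in
$J$. By Lemma \ref{threelemma}, $E$ then has positive class in $\Cl(U_J)_\RR$. But $E$
has negative class by construction.
\end{proof}

\begin{corollary}
\label{quivercor}
Suppose $\epsilon$ is skew-symmetric of rank two, with quiver $Q$. The conditions of
Theorem \ref{clustertheorem} hold if and only if no quiver mutation equivalent to $Q$
has a full subquiver which is an oriented triangle with multiplicities $(2,m,m)$,
$m\ge2$. They hold if $Q$ has a green-to-red sequence.
\end{corollary}

\begin{proof}
An oriented triangle with multiplicities $(a,b,c)$ has $\MC=a^2+b^2+c^2-abc$. By
\cite{BBH11} it is cluster-cyclic if and only if $a,b,c\ge2$ and $\MC\le4$. So
$(2,m,m)$ is a Markov triple, with $\MC=4$.

Conversely, mutate a Markov triple so that $a+b+c$ is least, and suppose
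$a\le b\le c$. Mutation replaces $c$ by $ab-c$, so $c\le ab/2$. On the interval
$b\le c\le ab/2$ the function $\MC$ decreases with $c$. Hence
\[
0<\MC\le a^2+2b^2-ab^2\le(3-a)b^2 .
\]
So $a=2$, and then $c=b$.

The existence of a green-to-red sequence is preserved by mutation and by passage to
full subquivers \cite{Mu16}. A cluster-cyclic triangle has no such sequence. Indeed, a
positive vector in the kernel of its exchange matrix gives a grading in which every
cluster variable has positive degree. The degree is a linear function of the
$g$-vector, so the negative of an initial $g$-vector cannot occur.
\end{proof}

\begin{corollary}
\label{Xcor}
Suppose that $\rank\epsilon=2$ and that no seed has a Markov triple.
\begin{enumerate}
\item Every open subset of $\cX$ isomorphic to $\Gm^n$ is a seed torus.
\item If $\cX$ is isomorphic, as a $\kk$-scheme, to the $\cX$ variety of a matrix
$\epsilon'$ without frozen variables, then $\epsilon'$ is mutation equivalent to
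$\epsilon$ or $-\epsilon$, up to relabelling.
\end{enumerate}
\end{corollary}

\begin{proof}
By \cite[Theorem 3.9]{GHK15}, the prime divisors of $\cX$ outside a seed torus $\cX_\s$
are the $n$ exceptional divisors of the blowup $U_{\s,\cX}$. Each of them dominates
$T_{K^*}$.

Let $T'\subset\cX$ be an open torus. Up to a translation, $\lambda|_{T'}$ is a
homomorphism. Its generic fibre is geometrically integral, so it is a projection onto a
factor. Thus $T'_\eta$ is a split torus. The map $T'_\eta\to U$ is a birational local
isomorphism from a separated scheme, so it is an open immersion. By Theorem
\ref{clustertheorem}, its image is $\cX_{\s,\eta}$ for some $\s$.

Every character of $T'$ therefore has the form $gz^e$ with $g\in F^\times$ and
$e\in N$. Let $H$ be a prime divisor of $T_{K^*}$. Its preimage in $T'$ is a prime
divisor which does not dominate $T_{K^*}$, and so it meets $\cX_\s$. Both $gz^e$ and
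$z^e$ are units along it, so $g$ is a unit along $H$. Hence $g$ is a monomial, and the
birational map $T'\dashrightarrow\cX_\s$ is an isomorphism. By the definition of the
gluing, points of $\cX$ with the same local ring coincide. So $T'=\cX_\s$, which proves
(1).

For (2), the initial torus for $\epsilon'$ is some $\cX_\s$, by (1). The blowup
description holds for $\epsilon'$ as well, with one divisor for each non-zero row, so
$\epsilon'$ has no zero row. The order of vanishing of characters along the $i$-th
divisor outside the torus is $-d_iv_i$, and the characters which restrict to non-zero
constants on it form $\ZZ e_i$. Since $\epsilon_{ji}=\langle e_j,-d_iv_i\rangle$, the
matrix $\epsilon'$ agrees with the matrix of $\s$ up to the sign of each row. Both are
skew-symmetrizable, so rows $i$ and $j$ carry the same sign whenever
$\epsilon_{ij}\ne0$. The graph of such pairs is connected, because $\epsilon$ has rank
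two and no zero row.
\end{proof}

\begin{example}
The oriented triangle $(3,3,3)$ underlies Speyer's example, discussed in
\cite[\S6]{GHK15}. It is cluster-cyclic, so it has no green-to-red sequence. But
$\MC=0$, so every open torus in $\cX$ is a seed torus. For the Markov quiver $(2,2,2)$
we have $\MC=4$, and Theorem \ref{clustertheorem} gives charts which are not seed
charts, in agreement with \cite{Z20}.
\end{example}

\begin{remark}
\label{higherrank}
The induction in Theorem \ref{surfacetheorem} removes exceptional curves until the
class group is finite. At that point Proposition \ref{connectprop} says nothing, and we
used the quadratic formula for $E^2$ in Lemma \ref{basecase}. When
$\rank\epsilon=2g$, the corresponding base case is an invertible $2g\times2g$ exchange
matrix. For $g\ge2$ we know no substitute for that formula, and the classification of
open tori remains open.
\end{remark}

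\end{document}
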